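\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\PolyGen{{\tt POLYGEN}}
\def\TableGen{{\tt TABLEGEN}}
\def\ArrayGen{{\tt ARRAYGEN}}
\def\Relax{{\tt Relax}}
\def\Walk{{\tt Walk}}
\def\R{{\mathbb R}}
\def\pr{{\mathbb P}}
\def\ex{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\eps{\epsilon}
\def\vol{\operatorname{vol}}
\def\KL#1#2{D(#1\,\|\,#2)}

\title{Nearly linear-time generation of random transportation matrices\\ and dense contingency tables with specified marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random nonnegative real $m\times n$ matrix with arbitrary specified row and column sums can be generated, within total variation distance $\eps$ of uniform, in $mn\cdot\operatorname{polylog}(mn/\eps)$ arithmetic operations. This is optimal up to the logarithmic factors. It needs no warm start and no assumption on the marginals. As a consequence, integer contingency tables can be generated in the same time throughout the dense range of Dyer, Kannan and Mount and of Morris, however unequal the marginals are. The real case extends to multiway arrays.
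\end{abstract}

\section{Introduction and main results}

Let $m,n\ge2$, and let $\mathbf r=(r_1,\dots,r_m)$ and $\mathbf c=(c_1,\dots,c_n)$ be vectors of positive numbers with the same sum $M$. The \emph{transportation polytope} $P(\mathbf r,\mathbf c)$ consists of the nonnegative real matrices with row sums $\mathbf r$ and column sums $\mathbf c$. Its integer points are the \emph{contingency tables} with these marginals. We present an algorithm, \PolyGen, that generates an almost uniform point of $P(\mathbf r,\mathbf c)$. Apart from logarithmic factors, it takes no longer than writing down the matrix, and this holds for all marginals. Rounding its output gives an equally fast generator for dense contingency tables.

Uniformly random matrices with given marginals are the reference model in the volume test of Diaconis and Efron~\cite{DE}. Random doubly stochastic matrices, the best known special case, are studied in~\cite{CDS}. Statistical applications need many samples, so the cost of each sample matters.

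Dyer, Kannan and Mount~\cite{DKM} gave the first fully polynomial sampler for tables of unbounded dimensions. They sample a transportation polytope and round, which works when the row sums are at least of order $mn^2$ and the column sums at least of order $nm^2$. Morris~\cite{Morris} lowered these thresholds to $mn^{3/2}\log m$ and $nm^{3/2}\log n$. Tables with a bounded number of rows were treated in~\cite{CD,CDGJM}. Recent preprints~\cite{OA1,OA2} give polynomial-time sampling and approximate counting for all marginals; see also Chen and Liu~\cite{CL}. For binary tables, Fu, Qin and Wang~\cite{FQW} proved that the swap chain always mixes in polynomial time.

Much less is known about optimal running times. Arman, Gao and Wormald~\cite{AGW} generate exactly uniform tables in expected time $O(M)$ when the largest marginal $\Delta$ satisfies $5\Delta^4<M$. Miao and Yin~\cite{MY} obtain nearly linear time for matchings of fixed activity, where the constraints are inequalities. In the dense case one can use a general sampler for polytopes or convex bodies, on which there is a large literature (see~\cite{GKV,GSTY,KV} and their references). To our knowledge, none of these samplers has been shown to run in nearly linear time on transportation polytopes, even for doubly stochastic matrices.

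We count operations on real numbers at unit cost. These are arithmetic, comparison, rounding, $\exp$, $\log$, and drawing a uniform or Gaussian variable. A sample is \emph{$\eps$-uniform} if its law is within total variation distance $\eps$ of the uniform law. Throughout, $0<\eps\le1/2$. Our main result is the following.

\begin{thm}\label{thm:main}
For all marginals $(\mathbf r,\mathbf c)$, algorithm \PolyGen\ generates an $\eps$-uniform point of $P(\mathbf r,\mathbf c)$. Its expected time complexity is $O(mn\log^{18}(mn/\eps))$, and it stores $O(mn)$ numbers.
\end{thm}

\begin{thm}\label{thm:tables}
Suppose that the marginals are integers and that
\begin{equation}\label{eq:dense}
n^{3/2}\sqrt{\log 8m}\,\sum_{i=1}^m\frac1{r_i}+m^{3/2}\sqrt{\log 8n}\,\sum_{j=1}^n\frac1{c_j}\le\frac1{16}.
\end{equation}
Then algorithm \TableGen\ generates an $\eps$-uniform contingency table with marginals $(\mathbf r,\mathbf c)$ in expected time $O(mn\log^{19}(mn/\eps))$.
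\end{thm}

\begin{remark}
(a) The implied constants are absolute. In particular, the running times do not depend on $M$ or on the ratios between marginals. We have not tried to optimise the powers of the logarithm.

(b) Condition~\eqref{eq:dense} holds if $r_i\ge32mn^{3/2}\sqrt{\log 8m}$ and $c_j\ge32nm^{3/2}\sqrt{\log 8n}$ for all $i$ and $j$. Up to a constant factor, this includes the ranges of~\cite{DKM} and~\cite{Morris}.

(c) We do not obtain nearly linear time for all \emph{integer} marginals. Those between the sparse range of~\cite{AGW} and~\eqref{eq:dense} are not covered. Also, unlike the samplers of~\cite{AGW,OA1}, ours are not exactly uniform.
\end{remark}

Our approach is to treat the largest row and the largest column as slack variables. All constraints but one then become \emph{packing} constraints, which remain satisfied when a variable decreases. The exception is the nonnegativity of the corner entry, and we replace it by an exponential penalty. There are three main difficulties.

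The first is to cross the polytope in nearly $mn$ steps that each change very few entries. We use a walk that raises one entry until a constraint becomes tight, and then lowers one entry of that constraint. It resembles the down-up walk on matroids~\cite{ALOV}. We prove that it contracts relative entropy by adapting Gromov's proof of the isoperimetric inequality via the Knothe map~\cite{Knothe,MS}. The closest earlier argument that we know is due to Ascolani, Lavenant and Zanella~\cite{ALZ}, who use the Knothe map to analyse the Gibbs sampler for smooth, strongly log-concave densities.

The second difficulty is that the penalty pushes entries upwards. The walk can absorb this only if the density is strongly log-concave. We obtain such densities by running the walk inside the proximal sampler of Lee, Shen and Tian~\cite{LST}. That sampler converges quickly under a logarithmic Sobolev inequality~\cite{CCSW,KVZ}, so we must prove one, with a polylogarithmic constant, for all marginals. This is the central step. We show that when the entries are revealed one at a time, all but polylogarithmically many still have a substantial conditional density at zero. The transport method of Marton~\cite{Marton} and Talagrand~\cite{Tal}, in a form close to~\cite{Klartag,CE}, turns this into Gaussian concentration. A theorem of E.~Milman~\cite{Milman} then gives the inequality.

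The third difficulty is that the right strength of the penalty depends on the typical size of the largest entry, which is not known in advance. We find it by doubling. The output is uniform whichever strength happens to be used.

The method also applies to $k$-way arrays. Given $k$ positive vectors with a common sum, the \emph{axial transportation polytope} consists of the nonnegative arrays whose slice sums in the $k$ directions are these vectors.

\begin{thm}\label{thm:multi}
For each fixed $k\ge2$, algorithm \ArrayGen\ generates an $\eps$-uniform point of any $k$-way axial transportation polytope with $N$ cells in expected time $N\log^{O(k)}(N/\eps)$.
\end{thm}

\section{Overview}\label{sec:overview}

After sorting, assume $r_1\ge\dots\ge r_m$ and $c_1\ge\dots\ge c_n$. Put $N=mn$ and $d=(m-1)(n-1)$. Call a cell $(i,j)$ \emph{free} if $i,j\ge2$. A matrix with the given marginals is determined by the vector $x\in\R^d$ of its free entries. Its first row and column, apart from the corner, are nonnegative exactly when the sum conditions in
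\[
Q=\Big\{x\ge0:\ \sum_{j\ge2}x_{ij}\le r_i\ \ (i\ge2),\quad \sum_{i\ge2}x_{ij}\le c_j\ \ (j\ge2)\Big\}
\]
hold. Its corner entry is
\[
u(x)=\sum_{i,j\ge2}x_{ij}-(M-r_1-c_1).
\]
We therefore identify $P(\mathbf r,\mathbf c)$ with $\{x\in Q:u(x)\ge0\}$. Write $u^\pm=\max\{\pm u,0\}$. For $\gamma>0$, define the \emph{relaxed measure} $\pi_\gamma$ on $Q$ to have density proportional to $\exp(-\gamma u^-(x))$. Conditioned on $u\ge0$, it is uniform on $P(\mathbf r,\mathbf c)$.

Procedure \Relax$(\gamma,\delta)$ is designed to sample $\pi_\gamma$ with error $\delta$. Let
\[
q_0=\lceil\log_2 4N\rceil,\qquad k_0=\lceil\log_2(1/\eps)\rceil,\qquad \delta=\frac{\eps}{2k_0(q_0+1)}.
\]

\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
\>{\bf procedure} \PolyGen$(\mathbf r,\mathbf c,\eps)$\\
\>{\bf for} $q=0,1,\dots,q_0$, {\bf repeat} $k_0$ times\\
\>\>$x:=\Relax(2^q/M,\delta)$;\\
\>\>{\bf if} $u(x)\ge0$ {\bf then output} the matrix determined by $x$ and {\bf stop};\\
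\>{\bf output} the matrix $(r_ic_j/M)$.
\end{tabbing}

\Relax\ uses parameters $\ell,h,R,J$, which are specified in Section~\ref{sec:param}. It works in $Q_\ell=Q\cap[0,\ell]^d$, and we write $\hat\pi$ for $\pi_\gamma$ conditioned on $Q_\ell$. Both \Relax\ and its subroutine start from the uniform distribution $\mu_0$ on the box
\[
\prod_{i,j\ge2}\big[0,\ \min\{\ell,r_i,c_j\}/N\big]\subseteq Q_\ell.
\]

\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
\>{\bf procedure} \Relax$(\gamma,\delta)$\\
\>draw $x$ from $\mu_0$;\\
\>{\bf repeat} $R$ times\\
\>\>$y:=x+\sqrt h\,Z$, where $Z$ is a standard Gaussian vector;\\
\>\>{\bf if} $\|y\|_\infty>h/(4\ell)$ {\bf then return} $x$;\\
\>\>$x:=\Walk(y)$;\\
\>{\bf return} $x$.
\end{tabbing}

The task of \Walk$(y)$ is to sample the conditional law of $x\sim\hat\pi$ given $y$. This is the law $\nu_y$ on $Q_\ell$ with density proportional to
\begin{equation}\label{eq:target}
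\rho(x)=\exp\big(-\gamma u^-(x)-|x-y|^2/2h\big).
\end{equation}

We write $\KL\mu\nu$ for relative entropy and $\one_e$ for the unit vector of coordinate $e$. The letters $C,C_0,C_1,\dots$ denote absolute constants. We use Pr\'ekopa's theorem, that marginals of log-concave functions are log-concave, without further comment.

\Walk\ is defined and analysed in Section~\ref{sec:walk}. After fixing the parameters in Section~\ref{sec:param}, we prove the logarithmic Sobolev inequality in Section~\ref{sec:conc} and analyse \Relax\ in Section~\ref{sec:relax}. The three theorems are proved in Sections~\ref{sec:main}--\ref{sec:array}. Four one-dimensional lemmas are proved in the Appendix.

\section{Procedure \Walk}\label{sec:walk}

By a \emph{packing polytope} we mean a bounded set $\Omega\subseteq\R^d$ defined by $x\ge0$ and finitely many inequalities $\sum_{f\in E}x_f\le b$ with $b>0$. A facet given by such an inequality is an \emph{upper facet}. Both $Q$ and $Q_\ell$ are packing polytopes.

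Let $\nu$ be a probability measure on $\Omega$ with density proportional to a positive function $\rho$. A \emph{step} from $x$ has two parts.
\begin{itemize}
\item \emph{Up.} Choose a coordinate $e$ uniformly. Increase $x_e$ until an upper facet $\sum_{f\in E}x_f=b$ is reached, at the point $w=w^e(x)$.
\item \emph{Down.} Choose a pair $(f,s)$, with $f\in E$ and $0\le s\le w_f$, with density proportional to $\rho(w-s\one_f)$. Move to $w-s\one_f$.
\end{itemize}
On this facet, the measure $\sigma=\prod_{f\ne e}dx_f$ is the same for all $e\in E$. Hence the down move draws $x$ from its conditional law given $w$, when $x\sim\nu$. In particular, a step preserves $\nu$.

Procedure \Walk$(y)$ draws $x$ from $\mu_0$, performs $J$ steps with $\Omega=Q_\ell$ and $\rho$ as in~\eqref{eq:target}, and returns the result.

We recall the Knothe map~\cite{Knothe}. Fix an order of the coordinates, and let $\mu$ and $\nu$ have densities on $\Omega$ that are bounded above and below by positive constants. The projection of $\Omega$ onto any set of coordinates is contained in $\Omega$. So, given the earlier coordinates, each coordinate has a positive density on an interval \emph{whose left endpoint is $0$}. Let $T_e$ be the increasing map that carries the law of coordinate $e$ under $\mu$, given the earlier coordinates of $x$, to its law under $\nu$, given the earlier coordinates of $T(x)$. The map $T$ has the following properties.
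\begin{itemize}
\item[(K1)] $T_e$ depends only on the coordinates up to $e$. As a function of $x_e$ it is absolutely continuous and vanishes at $0$. We write $T_e'$ for its derivative in $x_e$.
\item[(K2)] $T$ carries $\mu$ to $\nu$, and the densities satisfy $\mu(x)=\nu(T(x))\prod_eT'_e(x)$ almost everywhere.
\item[(K3)] $T_e(x)$ is defined whenever the coordinates of $x\in\Omega$ before $e$ lie in the interior of the corresponding projection of $\Omega$. The coordinates of $T(x)$ up to $e$, completed by zeros, then form a point of $\Omega$.
\end{itemize}

\begin{lemma}\label{lem:walk}
Let $\Omega\subseteq[0,\ell]^d$ be a packing polytope and let $\rho=\exp(-V)$. Suppose that $V$ is Lipschitz, that $V-|x|^2/2h$ is convex, and that $|\partial_eV|\le\Lambda$ almost everywhere for all $e$. Let $\mu$ have a bounded density with respect to $\nu$, and let $\mu'$ be the law after one step from $\mu$. Then
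\[
\KL{\mu'}\nu\le\Big(1-\frac1{\kappa d}\Big)\KL\mu\nu,\qquad\text{where }\kappa=1+5\Lambda^2h+4\Lambda\ell.
\]
\end{lemma}

\begin{proof}
Normalise $\rho$ to be the density of $\nu$, and put $F=d\mu/d\nu$. By mixing $\mu$ with a small multiple of $\nu$ and taking a limit, we may assume that $F$ is bounded away from $0$. Let $\mu^\uparrow$ and $\nu^\uparrow$ be the laws after an up move. Put $G=d\mu^\uparrow/d\nu^\uparrow$ and $G_e(x)=G(w^e(x))$, and define
\[
\Phi(F,G)=F\log(F/G)-F+G\ \ge\ (\sqrt F-\sqrt G)^2.
\]
Since $\sum_e\ex_\nu G_e=d$, we have
\[
\KL\mu\nu-\KL{\mu^\uparrow}{\nu^\uparrow}=\frac1d\sum_e\ex_\nu\Phi(F,G_e).
\]
The down move carries $\nu^\uparrow$ to $\nu$ and cannot increase relative entropy. So it suffices to prove
\begin{equation}\label{eq:goal}
\KL\mu\nu\le\kappa\sum_e\ex_\nu\Phi(F,G_e).
\end{equation}

Let $T$ be the Knothe map from $\mu$ to $\nu$, and put $v=T(x)-x$. By (K2), $\log F=V(x)-V(T(x))+\sum_e\log T'_e$. Strong convexity of $V$ gives
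\begin{equation}\label{eq:first}
\KL\mu\nu\le\sum_e\ex_\nu\Big[F\Big(\log T_e'-v_e\partial_eV-\frac{v_e^2}{2h}\Big)\Big].
\end{equation}

Next, $\partial_e(\rho v_e)=\rho\,(T_e'-1-v_e\partial_eV)$, and $G_e$ is constant on each chord in direction $e$. By (K1), $v_e$ vanishes at the lower end of the chord. Integrating along chords and summing over $e$ gives
\begin{equation}\label{eq:second}
\sum_e\ex_\nu\big[G_e(T_e'-1-v_e\partial_eV)\big]=\sum_{\text{upper facets}}\int G(w)\rho(w)\sum_{e\in E}\big(T_e(w)-w_e\big)\,d\sigma(w)\le0 .
\end{equation}
To see the inequality, note that (K3) applies, with $e$ the last coordinate of $E$, to almost every point $w$ of the facet. Therefore $\sum_{e\in E}T_e(w)\le b=\sum_{e\in E}w_e$.

Subtracting~\eqref{eq:second} from~\eqref{eq:first}, we obtain
\[
\KL\mu\nu\le\sum_e\ex_\nu\big[F\log T_e'-G_e(T_e'-1)\big]+\sum_e\ex_\nu\Big[(G_e-F)v_e\partial_eV-\frac{Fv_e^2}{2h}\Big].
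\]
The first bracket is maximised at $T'_e=F/G_e$, where it equals $\Phi(F,G_e)$. For the second bracket there are two cases. If $G_e\le4F$, then maximising over $v_e$ bounds it by
\[
\frac{\Lambda^2h\,(G_e-F)^2}{2F}\le\frac92\Lambda^2h\,\Phi(F,G_e).
\]
If $G_e>4F$, then $\Phi(F,G_e)\ge G_e/4$. Since $|v_e|\le\ell$, the bracket is at most $G_e\Lambda\ell\le4\Lambda\ell\,\Phi(F,G_e)$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Parameter set-up}\label{sec:param}

We start with two elementary lemmas, proved in the Appendix.

\begin{lemma}\label{lem:tails}
Let $X\ge0$ have a log-concave density and mean $z$. Then $\pr(X>sz)\le2^{-s/2}$ for $s\ge2$, and $\pr(X<sz)\le2s$ for $s>0$.
\end{lemma}

\begin{lemma}\label{lem:two}
Let $U_1,\dots,U_k$ be independent, with $U_b$ uniform on $[0,a_b]$. Let $0<c\le\frac12\sum_ba_b$, and let $\pr_c$ denote conditioning on $\sum_bU_b=c$. If $W$ is the sum of a nonempty proper subset of the $U_b$, then $\ex_cW\le\ex W$, and $\pr_c(W\ge s)\le2\,\pr(W\ge s)$ for all $s$.
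\end{lemma}

\noindent{\em The extended matrix.} Give $(x,t)$ the density proportional to $\exp(-\gamma t)$ on the set where $x\in Q$, $t\ge0$ and $u(x)+t\ge0$. This density is log-concave, and $x$ has law $\pi_\gamma$. Let $X$ be the matrix determined by $x$, with its corner entry replaced by $u(x)+t$. Given $t$, the matrix $X$ is uniform on the transportation polytope in which $r_1$ and $c_1$ are both increased by $t$. The marginals of that polytope are still sorted. Put $z_{ij}=\ex X_{ij}$.

\begin{lemma}\label{lem:mono}
The means $z_{ij}$ are nonincreasing in $i$ and in $j$. The same holds for the means of a uniform point of $P(\mathbf r,\mathbf c)$.
\end{lemma}

\begin{proof}
Let $j<j'$. Condition on $t$ and on all other columns. This fixes $a_b=X_{bj}+X_{bj'}$ for each row $b$. Column $j'$ then has the law $\pr_c$ of Lemma~\ref{lem:two}, with $c=c_{j'}$. So the conditional mean of $X_{bj'}$ is at most $a_b/2$, and that of $X_{bj}$ is at least $a_b/2$. Rows are treated in the same way. The second statement is the case $t=0$.
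\end{proof}

\noindent{\em Choice of $\gamma$.} Let $\zeta$ be the mean corner entry of a uniform point of $P(\mathbf r,\mathbf c)$. The algorithm does not know $\zeta$, but Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:zeta}
M/N\le\zeta\le M.
\end{equation}
Call $\gamma$ \emph{admissible} if $\gamma\zeta\le8$. Given $x$, the corner $X_{11}$ is $u^+(x)$ plus an exponential variable of mean $1/\gamma$. Hence for admissible $\gamma$,
\begin{equation}\label{eq:scale}
z_{ij}\le z_{11}\le\zeta+1/\gamma\le9/\gamma\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{lem:accept}
If $\gamma\zeta\ge4$, then $\pi_\gamma(u\ge0)\ge3/4$.
\end{lemma}

\begin{proof}
The function $g(s)=\vol\{x\in Q:u(x)\ge s\}$ is nonincreasing, log-concave, and positive near $0$. So there is $\eta\ge0$ with $g(s)\le g(0)\exp(-\eta s)$ for all real $s$. As $\zeta=\int_0^\infty g(s)\,ds/g(0)$, we have $\eta\le1/\zeta\le\gamma/4$. The normalising constant of $\pi_\gamma$ is
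\[
\int_0^\infty\gamma\exp(-\gamma t)\,g(-t)\,dt\le\frac{\gamma\,g(0)}{\gamma-\eta}\le\frac43\,g(0).\qedhere
\]
\end{proof}

\noindent{\em Choice of $\ell,h,R$ and $J$.} For $0<\delta\le1/2$ put $L=\log(N/\delta)$, so that $L>2$. With $A$ a sufficiently large absolute constant, set
\[
\ell=AL/\gamma,\qquad h=AL\ell^2,\qquad R=\lceil AL^{10}\rceil,\qquad J=\lceil A^5dL^4\rceil.
\]
For admissible $\gamma$, Lemma~\ref{lem:tails} and~\eqref{eq:scale} give
\begin{equation}\label{eq:cap}
\pi_\gamma(Q\setminus Q_\ell)\le d\,2^{-AL/18}\le\delta/4.
\end{equation}

\section{Concentration of the relaxed measure}\label{sec:conc}

In this section $\gamma$ is admissible and $K=\lceil C_0\log^5N\rceil$, where $C_0$ is large. We need two more lemmas from the Appendix. Let $\Psi(s)=|s|-\log(1+|s|)$.

\begin{lemma}\label{lem:slope}
Let $\varphi$ be the density of a sum $W$ of at least two independent variables, uniform on intervals $[0,a_b]$. Let $\alpha>0$ and $0<\theta\le1$, and suppose that at least $k$ of the $a_b$ are at least $2\theta\alpha$. Let $s_0$ maximise $\varphi(s)\exp(s/\alpha)$. Then
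\begin{itemize}
\item[(a)] $\varphi(s-x)\le3\varphi(s)$ whenever $s\le s_0$ and $0\le x\le\alpha$;
\item[(b)] $\pr(W\ge s_0-\alpha)\le\exp(3/2-k\theta^2/66)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:hardy}
Let $Y$ have a log-concave density $p$ on a bounded interval $[0,b]$, with $p(0+)\ge1/\ell$. If $v$ is absolutely continuous on $[0,b]$ and $v(0)=0$, then
\[
\ex\min\{v(Y)^2,\ell^2\}\le12\,\ell^2\,\ex\Psi(v'(Y)).
\]
\end{lemma}

Order the free cells in decreasing lexicographic order. Thus $(i,j)$ comes before every other free cell $(b,a)$ with $b\le i$ and $a\le j$. Let $\mathcal F_e$ be the $\sigma$-algebra generated by the entries of $X$ in the cells before $e$. Let $p_e$ be the right limit at $0$ of the conditional density of $X_e$ given $\mathcal F_e$. Call a free cell $(i,j)$ \emph{outer} if $\max\{i,j\}>K$. At most $K^2$ free cells are not outer.

\begin{lemma}\label{lem:anchor}
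With probability at least $0.9$, every outer cell $e$ satisfies $p_e\ge1/\ell$.
\end{lemma}

\begin{proof}
Put $B=2\log_2(100N)$ and $B'=800\log_2N$. We first consider two global events.
\begin{itemize}
\item[(G1)] $X_{ij}\le Bz_{ij}$ for all cells $(i,j)$.
\item[(G2)] Whenever $1\le2^q\le m$ with $q$ an integer, at least half of the rows $b\le2^q$ satisfy $X_{b1}\ge z_{b1}/B'$. The corresponding statement holds for the entries of the first row.
\end{itemize}
By Lemma~\ref{lem:tails}, (G1) fails with probability at most $1/100$. By Lemma~\ref{lem:tails} and Markov's inequality, each of the at most $2\log_2N$ conditions in (G2) fails with probability at most $4/B'$. So (G2) also fails with probability at most $1/100$.

Now fix a free cell $e=(i,j)$ with $i>K$. The other outer cells are handled by exchanging rows and columns. Condition on $t$ and on all columns except $1$ and $j$. This determines $a_b=X_{b1}+X_{bj}$ for every row $b$. Since $c_j\le c_1+t$, column $j$ has the law $\pr_c$ of Lemma~\ref{lem:two} with $c=c_j$.

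Put $\alpha=2Bz_{i1}$ and $\theta=1/(4BB')$. Call $e$ \emph{regular} if $a_i\le\alpha$ and at least $(i-1)/4$ of the rows $b<i$ have $a_b\ge2\theta\alpha=z_{i1}/B'$. This depends only on the conditioned data. By Lemma~\ref{lem:mono}, (G1) and (G2) together imply that $e$ is regular.

Let $\varphi$ and $s_0$ be as in Lemma~\ref{lem:slope} for the lengths $a_1,\dots,a_{i-1}$, and put $S=\sum_{b\le i}X_{bj}$. Call $e$ \emph{steep} if it is regular and $S>s_0$. In that case $\sum_{b<i}X_{bj}>s_0-\alpha$. Lemmas~\ref{lem:two} and~\ref{lem:slope}(b) therefore give
\[
\pr(e\text{ is steep})\le2\exp\Big(\frac32-\frac{(i-1)\theta^2}{264}\Big)\le\frac1{100N},
\]
because $i>K$ and $C_0$ is large. Let $\mathcal G$ be the event that (G1) and (G2) hold and no outer cell is steep. Then $\pr(\mathcal G)\ge0.97$.

Return to the cell $e$, and condition in addition on $X_{bj}$ for all $b>i$. The resulting $\sigma$-algebra contains $\mathcal F_e$ and determines $S$. Given it, $X_e$ has density proportional to $\varphi(S-x)$ on $[0,a_i]$. If $e$ is regular and not steep, then Lemma~\ref{lem:slope}(a) shows that this density is at least $1/(3\alpha)$ at $0$. Averaging over the extra conditioning, by Fatou's lemma, gives
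\[
p_e\ge\frac{\pr(\mathcal G\mid\mathcal F_e)}{3\alpha}.
\]
By Doob's maximal inequality, with probability at least $0.94$ we have $\pr(\mathcal G\mid\mathcal F_e)\ge1/2$ for all $e$ simultaneously. Finally, $6\alpha\le108B/\gamma\le\ell$ by~\eqref{eq:scale}.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $H_1,H_2\subseteq Q_\ell$ be Borel sets of positive volume. Their Euclidean distance satisfies
\[
\operatorname{dist}(H_1,H_2)^2\le\ell^2\Big(K^2+240\log\frac1{\pi_\gamma(H_1)\,\pi_\gamma(H_2)}\Big).
\]
\end{lemma}

\begin{proof}
Write $\pi=\pi_\gamma$ and $V=\gamma u^-$, and let $x\sim\pi$. Let $\mu$ have a density with respect to $\pi$ that is bounded above and below by positive constants. Let $T$ be the Knothe map from $\pi$ to $\mu$, in the order fixed above. By (K2),
\begin{equation}\label{eq:kl}
\KL\mu\pi=\ex\big[V(T(x))-V(x)\big]-\sum_e\ex\log T'_e.
\end{equation}
For $0<s<1$, the map $T^s=(1-s)\operatorname{id}+sT$ is triangular and injective, and it sends $Q$ into $Q$. The $\pi$-measure of its image is at most $1$, so
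\[
\ex\Big[\exp\big(V(x)-V(T^s(x))\big)\prod_e\big(1+s(T'_e-1)\big)\Big]\le1 .
\]
Jensen's inequality and the convexity of $V$ give
\[
\sum_e\ex\log\big(1+s(T'_e-1)\big)\le s\,\ex\big[V(T(x))-V(x)\big].
\]
Divide by $s$, let $s\downarrow0$ using monotone convergence, and substitute in~\eqref{eq:kl}. We obtain
\[
\KL\mu\pi\ge\sum_e\ex\big[T'_e-1-\log T'_e\big]\ge\sum_e\ex\Psi(T'_e-1).
\]
The event $p_e\ge1/\ell$ lies in $\mathcal F_e$. On it, by (K1), we may apply Lemma~\ref{lem:hardy} conditionally on $\mathcal F_e$, with $v=T_e(x)-x_e$. Hence
\begin{equation}\label{eq:cost}
\ex\sum_{e:\,p_e\ge1/\ell}\min\big\{(T_e(x)-x_e)^2,\ell^2\big\}\le12\,\ell^2\KL\mu\pi .
\end{equation}

For $a=1,2$, let $\mu_a$ have density proportional to $1+\eta$ on $H_a$ and to $\eta$ elsewhere, with respect to $\pi$. Choose $\eta>0$ so small that $\mu_a(H_a)\ge0.9$. The density is at most $1/\pi(H_a)$, so $\KL{\mu_a}\pi\le\log(1/\pi(H_a))$. Let $T^{(a)}$ be the Knothe map from $\pi$ to $\mu_a$.

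By Lemma~\ref{lem:anchor} and Markov's inequality, with probability at least $1/2$ the point $x$ has all of the following properties:
\begin{itemize}
\item $p_e\ge1/\ell$ for every outer cell $e$;
\item $T^{(a)}(x)\in H_a$ for $a=1,2$;
\item for $a=1,2$, the sum in~\eqref{eq:cost} for $T^{(a)}$ is at most $120\,\ell^2\log(1/\pi(H_a))$.
\end{itemize}
For such an $x$, both images lie in $[0,\ell]^d$. So in each coordinate $e$ they differ by at most $\ell$, and also by at most $\sum_a\min\{|T^{(a)}_e(x)-x_e|,\ell\}$. Use the second bound for the outer cells and the first for the others.
\end{proof}

We say that $\nu$ satisfies a \emph{logarithmic Sobolev inequality with constant $\beta$} if
\[
\KL\mu\nu\le\frac\beta2\int\Big|\nabla\log\frac{d\mu}{d\nu}\Big|^2d\mu
\]
for every probability measure $\mu$ with a smooth density with respect to $\nu$. For a set $H$, let $H^s$ be its open Euclidean $s$-neighbourhood. The next result is the Gaussian case of \cite[Theorem~1.1]{Milman}, combined with the standard passage from isoperimetry to the logarithmic Sobolev inequality; see also~\cite{KL}.

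\begin{thm}[E.~Milman]\label{thm:milman}
Let $\nu$ have a log-concave density on $\R^d$. Suppose that $1-\nu(H^s)\le\exp(-s^2/\beta)$ for all $s>0$ and all Borel sets $H$ with $\nu(H)\ge1/2$. Then $\nu$ satisfies a logarithmic Sobolev inequality with constant $C\beta$.
\end{thm}

\begin{lemma}\label{lem:lsi}
The measure $\hat\pi$ satisfies a logarithmic Sobolev inequality with constant $C_1L^{10}\ell^2$, where $C_1$ does not depend on $A$.
\end{lemma}

\begin{proof}
Let $H\subseteq Q_\ell$ with $\hat\pi(H)\ge1/2$, and suppose that $p=\hat\pi(Q_\ell\setminus H^s)$ is positive. Then $p\le1/2$. By~\eqref{eq:cap}, $\pi_\gamma(Q_\ell)\ge1/2$. So Lemma~\ref{lem:dist} gives
\[
s^2\le\ell^2\big(K^2+240\log(8/p)\big)\le CK^2\ell^2\log(1/p).
\]
Now apply Theorem~\ref{thm:milman}, noting that $K=O(L^5)$.
\end{proof}

\section{Accuracy and time complexity of \Relax}\label{sec:relax}

\begin{thm}\label{thm:relax}
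For every $\gamma>0$, procedure \Relax$(\gamma,\delta)$ runs in expected time $O(NL^{16})$ and stores $O(N)$ numbers. If $\gamma$ is admissible, then its output is within total variation distance $\delta$ of $\pi_\gamma$.
\end{thm}

\begin{proof}
\noindent{\em Accuracy of \Walk.} The procedure is only called with $\|y\|_\infty\le h/(4\ell)$. For such $y$, the function $V=-\log\rho$ of~\eqref{eq:target} satisfies
\[
|\partial_eV|\le\gamma+\frac{\ell+\|y\|_\infty}h\le2\gamma\qquad\text{on }Q_\ell.
\]
Lemma~\ref{lem:walk} thus applies with $\kappa\le29A^3L^3$. The box defining $\mu_0$, dilated by $N$, contains $Q_\ell$, and $V$ varies by at most $2\gamma d\ell$ on $Q_\ell$. Hence $\mu_0$ has a bounded density with respect to $\nu_y$, and
\[
\KL{\mu_0}{\nu_y}\le d\log N+2\gamma d\ell\le3AdL.
\]
The same bound holds for $\KL{\mu_0}{\hat\pi}$. After $J$ steps the relative entropy is at most $3AdL\exp(-A^2L/29)$. By Pinsker's inequality, the output of \Walk$(y)$ is within distance $\delta/(4R)$ of $\nu_y$.

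\smallskip
\noindent{\em Accuracy of \Relax.} Let $\gamma$ be admissible. Consider the ideal chain that omits the test on $\|y\|_\infty$ and draws exactly from $\nu_y$. This is the proximal sampler for $\hat\pi$, and we recall its analysis from~\cite{CCSW}.

Let $\beta=C_1L^{10}\ell^2$. Let $\mu_s$ and $\hat\pi_s$ be the convolutions of the current law $\mu$ and of $\hat\pi$ with the centred Gaussian of covariance $sI$. By Lemma~\ref{lem:lsi}, $\hat\pi_s$ satisfies a logarithmic Sobolev inequality with constant $\beta+s$. De Bruijn's identity then gives, for $s>0$,
\[
\frac d{ds}\KL{\mu_s}{\hat\pi_s}\le-\frac{\KL{\mu_s}{\hat\pi_s}}{\beta+s}.
\]
Neither adding noise nor drawing from $\nu_y$ increases relative entropy. So each round divides the relative entropy by at least $1+h/\beta\ge1+L^{-9}$, provided that $A\ge C_1$. After $R$ rounds it is at most $3AdL\exp(-AL/2)$. The ideal chain therefore ends within distance $\delta/4$ of $\hat\pi$, and by~\eqref{eq:cap} within distance $\delta/2$ of $\pi_\gamma$.

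The test on $y$ can only be triggered if $\|Z\|_\infty>\sqrt{AL}/8$. This happens in some round with probability at most $2Rd\exp(-AL/128)\le\delta/4$. The calls to \Walk\ add a total error of at most $\delta/4$.

\smallskip
\noindent{\em Implementation.} We maintain $u(x)$ and, for each row and column, a balanced binary tree of partial sums of its free entries. Changing one entry costs $O(\log N)$. An up move only has to compare three constraints, namely those of the row, the column and the bound $\ell$.

We carry out a down move by rejection. Choose $f\in E$ with probability proportional to $w_f$, using the tree. Choose $s$ uniformly in $[0,w_f]$, and accept with probability $\rho(w-s\one_f)/2\rho(w)$. Under this move the exponent $|x-y|^2/2h$ changes by at most
\[
\frac{3\ell^2+2\ell\|y\|_\infty}{2h}\le\frac58<\log2,
\]
and $\gamma u^-$ increases by an amount between $0$ and $\gamma s$. So the acceptance probability lies between $\frac14\exp(-\gamma s)$ and $1$, and it can be computed in constant time. Its average over $s$ is at least $1/(4+4\gamma\ell)$. A step therefore takes expected time $O(L\log N)$. There are at most $RJ=O(NL^{14})$ steps in all.
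\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By~\eqref{eq:zeta}, there is a least $q^*\le q_0$ with $2^{q^*}\zeta/M\ge4$, and $\gamma=2^q/M$ is admissible for all $q\le q^*$. Suppose that we replace the calls to \Relax\ with $q\le q^*$ by exact samples from $\pi_\gamma$. By Theorem~\ref{thm:relax}, this changes the law of the output by at most $k_0(q_0+1)\delta=\eps/2$.

In the modified algorithm, an output produced at a stage $q\le q^*$ is exactly uniform on $P(\mathbf r,\mathbf c)$. By Lemma~\ref{lem:accept}, the probability that no such output is produced is at most $4^{-k_0}\le\eps/2$. Hence the output of \PolyGen\ is $\eps$-uniform.

Finally, $L=O(\log(N/\eps))$ and there are $O(L^2)$ calls to \Relax. The time and space bounds follow from Theorem~\ref{thm:relax}. \qed

\section{Algorithm \TableGen}\label{sec:table}

We follow the plan of~\cite{DKM,Morris}, which is to sample a slightly larger polytope and round. Put
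\[
\delta_r=\sqrt{n\log8m},\qquad\delta_c=\sqrt{m\log8n},\qquad\delta_0=\sqrt{N\log8}.
\]
For real $\lambda$, let $P_\lambda$ be the set of $x\ge0$ in $\R^d$ such that, for all $i,j\ge2$,
\[
\sum_{a\ge2}x_{ia}\le r_i+\frac{n-1}2+\lambda\delta_r,\qquad
\sum_{b\ge2}x_{bj}\le c_j+\frac{m-1}2+\lambda\delta_c,\qquad
u(x)\ge\frac d2-\lambda\delta_0.
\]
Then $P_1$ is a transportation polytope. Its marginals for $i,j\ge2$ are the right sides of the first two inequalities at $\lambda=1$. Its first row sum is $r_1+(n-1)\delta_c+\delta_0$, and its first column sum is $c_1+(m-1)\delta_r+\delta_0$. Since $\delta_0\ge\delta_r,\delta_c\ge1/2$, these marginals are still sorted.

For $U\in[0,1)^d$, consider the row sums, the column sums and the total of the entries $U_{ij}-\frac12$. Divide their absolute values by $\delta_r$, $\delta_c$ and $\delta_0$ respectively, and let $\omega(U)$ be the largest of the results. For uniform $U$, Hoeffding's inequality gives
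\begin{equation}\label{eq:hoeff}
\pr(\omega(U)>k)\le6\cdot64^{-k^2}\le10^{-k^2}\qquad(k=1,2,\dots).
\end{equation}

A \emph{trial} of \TableGen\ draws $x$ from $P_1$ using \PolyGen\ and rounds each coordinate down, giving $Y$. It accepts if $Y$ determines a contingency table with marginals $(\mathbf r,\mathbf c)$ and $\omega(x-Y)\le1$. \TableGen\ makes up to $k_1=\lceil3\log(2/\eps)\rceil$ trials, each with error $\eps/(2k_1)$, and outputs the first accepted table. If there is none, it outputs any table, found greedily.

\begin{proof}[Proof of Theorem~\ref{thm:tables}]
The time bound follows from Theorem~\ref{thm:main}. Since $0.7^{k_1}\le\eps/2$, it suffices to show the following: if $x$ is exactly uniform, then an accepted table is exactly uniform, and a trial accepts with probability at least $0.3$.

For a nonnegative integer vector $Y$, let $\lambda(Y)$ be the least $\lambda$ such that $P_\lambda$ contains the centre of the cube $Y+[0,1)^d$. Then $Y$ determines a table if and only if $\lambda(Y)\le0$. Moreover, $Y+U\in P_\lambda$ holds if $\lambda\ge\lambda(Y)+\omega(U)$, and fails if $\lambda<\lambda(Y)-\omega(U)$. So every table is accepted from a subset of $P_1$ of the same volume, $\pr(\omega(U)\le1)\ge0.9$. This proves uniformity.

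Write $g(\lambda)=\vol P_\lambda$, which is log-concave in $\lambda$. A point of $P_1$ lies in $P_{-1}$ unless its matrix has an entry $(i,1)$ below $2\delta_r$ with $i\ge2$, an entry $(1,j)$ below $2\delta_c$ with $j\ge2$, or its corner below $2\delta_0$. By Lemma~\ref{lem:mono}, these entries have means at least $r_i/n$, $c_j/m$ and $M/N$. So Lemma~\ref{lem:tails} gives
\[
1-\frac{g(-1)}{g(1)}\le4\Big(n\delta_r\sum_i\frac1{r_i}+m\delta_c\sum_j\frac1{c_j}+\frac{N\delta_0}M\Big)\le\frac12.
\]
Here we used~\eqref{eq:dense}, and the fact that the third term is at most the first because $\sum_i1/r_i\ge m^2/M$. By log-concavity, $g(k+1)\le2^{k/2}g(1)$ for $k\ge0$.

Let $Z_k$ be the number of $Y$ with $\lambda(Y)\le k$, so that $Z_0$ is the number of tables. Then $0.9Z_k\le g(k+1)$. If $k-1<\lambda(Y)\le k$, then $Y+U\in P_{-1}$ requires $\omega(U)>k$. Hence, by~\eqref{eq:hoeff},
\[
\frac{g(1)}2\le g(-1)\le Z_0+\sum_{k\ge1}10^{-k^2}\,\frac{2^{k/2}g(1)}{0.9}\le Z_0+\frac{g(1)}6.
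\]
The acceptance probability is therefore at least $0.9Z_0/g(1)\ge0.3$.
\end{proof}

\section{Algorithm \ArrayGen}\label{sec:array}

We prove Theorem~\ref{thm:multi} by describing the changes to \PolyGen\ and to its analysis. Constants, including $A$, may now depend on $k$. Assume that each direction has at least two slices, and sort each marginal in nonincreasing order.

For a cell $e=(e_1,\dots,e_k)$, let $|e|$ be the number of indices different from $1$. The free cells are those with $|e|\ge2$. A slice with index $i\ge2$ contains exactly one cell that is not free, and that cell is its slack variable. These slices give the packing constraints that define $Q$. The entry in the corner $(1,\dots,1)$ is
\[
u(x)=\sum_{e\text{ free}}(|e|-1)\,x_e+\text{constant}.
\]
Define $\pi_\gamma$ as before. In the box defining $\mu_0$, the side for $e$ is $1/N$ times the minimum of $\ell$ and the right sides of the constraints containing $e$. The final default output is the product array.

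Each free cell lies in at most $k+1$ constraints of $Q_\ell$, and $0\le\partial_eu\le k$. So the analysis of \Walk\ changes only in its constants. The extended array is obtained by adding $t$ to the corner, which adds $t$ to the largest marginal in each direction. Take two parallel slices, and condition on $t$, on all other slices in that direction, and on the cellwise sums of the two. The slice with the larger index then has the law $\pr_c$ of Lemma~\ref{lem:two}. Thus the means are nonincreasing in each index, and the rest of Section~\ref{sec:param} is unchanged.

For Lemma~\ref{lem:anchor}, we again use decreasing lexicographic order. We impose (G2) on each of the $k$ axes through the corner, and call a free cell outer if some index exceeds $K$. Let $e$ be outer. To simplify notation, suppose that $e_1=i>K$ and $e_2=j\ge2$; a suitable second index exists because $|e|\ge2$. Use slices $1$ and $j$ in the second direction.
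\begin{itemize}
\item For $b<i$, the role of row $b$ is played by the pair of cells $(b,1,1,\dots,1)$ and $(b,j,1,\dots,1)$.
\item The role of row $i$ is played by $e$ and its partner in slice $1$.
\item All remaining pairs play the role of the rows $b>i$.
\end{itemize}
Every cell in the first $i$ pairs is coordinatewise at most $e$, so none of them comes before $e$. Take $\alpha$ to be $2B$ times the mean entry in cell $(i,1,\dots,1)$. The proof of Lemma~\ref{lem:anchor} now applies as written.

At most $K^k$ free cells are not outer. Hence Lemma~\ref{lem:dist} holds with $K^k$ in place of $K^2$, and Lemma~\ref{lem:lsi} holds with $L^{5k}$ in place of $L^{10}$. Taking $R=\lceil AL^{5k}\rceil$, the arguments of Sections~\ref{sec:relax} and~\ref{sec:main} complete the proof. \qed

\section*{Appendix}

\subsection*{A1. Proofs of Lemmas~\ref{lem:tails} and~\ref{lem:two}}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
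The tail $g(x)=\pr(X>x)$ is log-concave with $g(0)=1$. Hence $g(x)\le g(a)^{x/a}$ for $x\ge a>0$. Markov's inequality gives $g(2z)\le1/2$, and the first claim follows. For the second we may assume that $s<1/2$ and $\pr(X<sz)>0$. With $a=sz$,
\[
z\le a+\frac a{\log(1/g(a))}\le a+\frac a{\pr(X<a)}.
\]
Therefore $\pr(X<a)\le s/(1-s)\le2s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\varphi$ be the density of $W-\ex W$, and let $\psi$ be the density of the centred sum of the remaining variables. Both are even and nonincreasing on $[0,\infty)$. Under $\pr_c$, the density of $W-\ex W$ is proportional to $\varphi(w)\psi(w+\eta)$, where $\eta=\frac12\sum_ba_b-c\ge0$.

For $w\ge0$ we have $\psi(w+\eta)\le\psi(-w+\eta)$, which gives the first claim. The second is trivial if $s\le\ex W$. Otherwise, since $\psi(w+\eta)$ is nonincreasing for $w\ge0$,
\[
\pr_c(W\ge s)\le\pr(W\ge s\mid W\ge\ex W)=2\,\pr(W\ge s).\qedhere
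\]
\end{proof}

\subsection*{A2. Proofs of Lemmas~\ref{lem:slope} and~\ref{lem:hardy}}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
The function $\varphi(s)\exp(s/\alpha)$ is continuous and log-concave. So it is nondecreasing up to $s_0$ and nonincreasing after $s_0$. This gives (a).

For (b), put $\lambda=1/(2\alpha)$ and tilt the law of $W$ by $\exp(\lambda W)$. Beyond $s_0$, the tilted density decays at exponential rate at least $\lambda$. Its mean $\bar w$ is therefore at most $s_0+1/\lambda$. Let $I=\lambda\bar w-\log\ex\exp(\lambda W)$. Chernoff's bound gives
\[
\pr(W\ge s_0-\alpha)\le\exp\big(\lambda(\bar w-s_0+\alpha)-I\big)\le\exp(3/2-I).
\]
Now $I=\sum_b\iota(\lambda a_b)$, where $\iota(\tau)$ is the relative entropy of the uniform law on $[0,1]$ tilted by $\exp(\tau x)$, with respect to the untilted law. The derivative $\iota'(\tau)$ is $\tau$ times the tilted variance. That variance is at least $\exp(-\tau)/12$, because the tilted density is at least $\exp(-\tau)$. So $\iota$ is increasing, and $\iota(\theta)\ge\theta^2/66$ for $\theta\le1$. Hence $I\ge k\theta^2/66$.
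\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
The argument is of the type used by Bobkov and Houdr\'e~\cite{BH}. A log-concave density has a nondecreasing hazard rate, so $\pr(Y>x)\le\ell\,p(x)$ on $(0,b)$. For $s\ge0$ we have
\[
\Psi(s)\ge\frac{s^2}{2(1+s)}=\frac{s\Psi'(s)}2 .
\]
By convexity, it follows that $\Psi'(s)\,a\le\Psi(a)+\Psi(s)$ for all $a,s\ge0$.

Put $g=\Psi(v/2\ell)$, so that $g(0)=0$. Then
\[
\ex g(Y)\le\int_0^b\pr(Y>x)\,|g'(x)|\,dx\le\frac12\,\ex\big[\Psi'(|v|/2\ell)\,|v'|\big]\le\frac12\,\ex\Psi(v')+\frac12\,\ex g(Y).
\]
As $g$ is bounded, this gives $\ex g(Y)\le\ex\Psi(v'(Y))$. Finally, $\Psi(s)\ge s^2/3$ for $0\le s\le1/2$, so $\min\{v^2,\ell^2\}\le12\,\ell^2g$.
\end{proof}

\end{document}
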